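\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
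\newcommand{\bone}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\subset}{\subseteq}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Bohr}{Bohr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}

\title[Duffin--Schaeffer examples for uncountable sets]{Duffin--Schaeffer examples for uncountable sets of inhomogeneous parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hesseling and Ram\'irez showed that one function $\psi$ can make the inhomogeneously $\psi$-approximable numbers a null set for every parameter in a countable set $Y$, and a full set for every parameter in a countable set $Z$ that is independent of $Y$. We determine how far the countability of $Y$ can be relaxed. It is enough that $Y$ be a countable union of sets that can be covered by $o(\log\log(1/r))$ intervals of length $r$, and this becomes false if $o$ is replaced by $O$. Special sets $Y$ can be much larger, and we find exactly which Hausdorff measures can be positive on them. The critical gauge is $\exp(-(\log\log(1/r))^2)$.
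\end{abstract}

\maketitle

\section{Introduction}

\subsection{Examples with uncountably many prescribed parameters}

Given $\psi:\NN\to\RR_{\ge0}$ and an inhomogeneous parameter $y\in\RR$, let
\[
W(\psi,y)=\{x\in[0,1]:\norm{qx-y}<\psi(q)\text{ for infinitely many }q\in\NN\}.
\]
Here $\norm{\cdot}$ is the distance to the nearest integer. We write $\mu$ for Lebesgue measure, and call $\psi$ \emph{divergent} if $\sum\psi(q)=\infty$.

Sz\"usz~\cite[1958]{Szusz} proved that $\mu(W(\psi,y))=1$ for every $y$ when $\psi$ is divergent and monotonic. Without monotonicity this fails for $y=0$, as Duffin and Schaeffer~\cite[1941]{DS} discovered. Ram\'irez~\cite[2017]{Ramirez} showed that a single divergent $\psi$ can give measure zero for all $y$ in any given countable set $Y$. Hesseling and Ram\'irez~\cite[2026]{HR} proved that one can at the same time demand full measure on any countable set $Z\subset\RR\setminus\Span_\QQ(\{1\}\cup Y)$. An example with uncountably many null parameters appears in~\cite[Theorem~3]{Ramirez}, but there the set of parameters is built together with $\psi$ and is not prescribed.

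We find the weakest condition on covering numbers that can replace the countability of $Y$. For bounded $Y\subset\RR$, let $\cov(Y,r)$ be the least number of intervals of length $r$ that cover $Y$. Call $Y$ \emph{thin} if
\[
\cov(Y,r)=o\bigl(\log\log(1/r)\bigr)\qquad(r\to0).
\]
Put
\[
\Bohr(Y,\eps)=\{n\in\NN:\norm{ny}\le\eps\text{ for all }y\in Y\},
\]
and say that $z\in\RR$ is \emph{independent} of $Y$ if $\{nz:n\in\Bohr(Y,\eps)\}$ is dense modulo one for every $\eps>0$. For finite $Y$, Kronecker's theorem shows that this is equivalent to $z\notin\Span_\QQ(\{1\}\cup Y)$.

\begin{theorem}[Prescribed behavior on uncountable sets]\label{thm:prescribe}
Let $Y$ be the union of thin sets $Y_1\subset Y_2\subset\cdots$, and let $Z\subset\RR$ be a countable set whose elements are independent of every $Y_k$. Then there is a divergent $\psi$ with
\[
\mu(W(\psi,y))=0\quad(y\in Y)\qquad\text{and}\qquad\mu(W(\psi,z))=1\quad(z\in Z).
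\]
Moreover, $\mu(W(\psi,z))=1$ for all real $z$ outside a set of Hausdorff dimension zero.
\end{theorem}

\begin{remark*}
Taking every $Y_k$ finite recovers~\cite[Theorem~1.1]{HR}. In general, almost every real number is independent of every $Y_k$.
\end{remark*}

The hypothesis of thinness is sharp, even when $Z$ is empty.

\begin{theorem}[A small set that cannot be prescribed]\label{thm:sharp}
There is a compact set $Y\subset\RR$ with $\cov(Y,r)=O(\log\log(1/r))$ such that, for every divergent $\psi$, some $y\in Y$ has $\mu(W(\psi,y))=1$.
\end{theorem}

\subsection{The largest sets of exceptional parameters}

The two theorems above decide when \emph{every} set of a given size can be prescribed. We also decide when \emph{some} set of a given size can be. Write
\[
\cN(\psi)=\{y:\mu(W(\psi,y))=0\}\ \subset\ \cX(\psi)=\{y:\mu(W(\psi,y))<1\}.
\]
Cassels's doubly metric theorem~\cite[Chapter~VII]{Cassels} says that $\cX(\psi)$ has Lebesgue measure zero whenever $\psi$ is divergent.

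By a \emph{gauge} we mean a positive nondecreasing function $h$ on $(0,1]$ such that $h(r)\to0$ as $r\to0$ and $h(r)/r$ is nonincreasing. Let $\cH^h$ be the associated Hausdorff measure, and put
\[
\Lambda(h)=\limsup_{r\to0}\frac{\log h(r)+(\log\log(1/r))^2}{(\log\log(1/r))^{3/2}}.
\]

\begin{theorem}[Exact size of the exceptional set]\label{thm:gauge}
Let $h$ be a gauge.
\begin{enumerate}
\item[a)] If $\Lambda(h)<+\infty$, then $\cH^h(\cX(\psi))=0$ for every divergent $\psi$.
\item[b)] If $\Lambda(h)=+\infty$, then $\cH^h(\cN(\psi))=\infty$ for some divergent $\psi$.
\end{enumerate}
\end{theorem}

\begin{remark*}
If $h(r)=\exp(-s(\log\log(1/r))^2)$ for small $r$, then a) applies when $s\ge1$ and b) applies when $0<s<1$. Part a) also applies to $h(r)=r^s$, so $\cX(\psi)$ has Hausdorff dimension zero for every divergent $\psi$.
\end{remark*}

Other recent work concerns one parameter at a time. Yu~\cite{Yu} obtains full measure for non-Liouville irrational parameters under an upper bound on $\psi$, and Chow, Hauke, Pollington and Ram\'irez~\cite{CHPR} give examples with prescribed values of $\psi$ for sufficiently well approximable parameters. Under the stronger hypothesis $\sum\varphi(q)\psi(q)/q=\infty$, a proof that $\cX(\psi)$ is empty has been announced in~\cite{OpenAI}, while the version with coprime numerators has been disproved by Hauke-Treuer, Maynard and Pollington~\cite{HMP} and by He and Liao~\cite{HL}. We use none of these results.

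\subsection{Residue systems and large common divisors}

Our examples are built from blocks of denominators $N/d$, as in~\cite{DS,Ramirez,HR}. For Theorem~\ref{thm:prescribe} we follow~\cite{Ramirez} in taking $d$ from a translate of a Bohr set, and~\cite{HR} in sorting the $d$ according to $dz$ modulo one. Our Bohr sets may have density zero, so we replace the primes used in~\cite{HR} by a sifted random translate. For Theorem~\ref{thm:gauge}b), the integers $d$ have prescribed numbers of prime factors in successive ranges, in the spirit of the extremal sets for GCD sums of Bondarenko and Seip~\cite{BS}.

Theorems~\ref{thm:sharp} and~\ref{thm:gauge}a) concern arbitrary $\psi$. They rest on three estimates for pairs of integers with a large common divisor, proved in Section~\ref{sec:gcd}. The first two adapt the prime-by-prime method of Koukoulopoulos and Maynard~\cite{KM}, in the form given to it by Green and Walker~\cite{GW}. The third is responsible for the exact gauge. Its proof borrows the idea of correcting two strings at their first mismatch from the error trees of Cole, Gottlieb and Lewenstein~\cite{CGL}. We apply it after restricting numerators by means of rational approximations to $y$, a device that goes back to Schmidt~\cite{Schmidt} and is also used in~\cite{CT,BHV}.

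\subsection{Further discussion and questions}

We do not claim that the hypothesis on $Z$ in Theorem~\ref{thm:prescribe} is necessary.

\begin{problem}
When $Y$ is uncountable, is it enough in Theorem~\ref{thm:prescribe} that the countable set $Z$ avoid $\Span_\QQ(\{1\}\cup Y)$?
\end{problem}

The large sets that we construct for Theorem~\ref{thm:gauge}b) consist of rational and Liouville numbers. By Proposition~\ref{prop:ae} and Frostman's lemma, the rest of $\cX(\psi)$ is null for the gauge $(\log(1/r))^{-\kappa}$, where $\kappa$ is an absolute constant.

\begin{problem}
Let $\psi$ be divergent. Do the non-Liouville irrationals in $\cX(\psi)$ form a set of logarithmic capacity zero?
\end{problem}

\subsection*{Notation}
We identify $[0,1)$ with $\TT=\RR/\ZZ$ and write $e(t)=e^{2\pi it}$. The letter $p$ denotes a prime, and $a\sim A$ means $A\le a<2A$. A positive fraction in lowest terms has \emph{height} $\hgt(a/b)=ab$. We put $\Omega(x;P)=\sum_{p\le P}\ord_p(x)$ and $\Omega(x)=\Omega(x;\infty)$. For finite $\cD\subset\NN$ we put $\sigma(\cD)=\sum_{d\in\cD}1/d$.

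\section{Proofs of Theorems~\ref{thm:prescribe} and~\ref{thm:gauge}}

For $\eps>0$, $y\in\RR$ and finite $\cD\subset\NN$, the periodic set
\[
R(\eps,\cD,y)=\bigcup_{d\in\cD}\bigl(dy+d\ZZ+(-\eps,\eps)\bigr)
\]
is a real residue system in the sense of~\cite{HR}. Let $\Delta(\eps,\cD,y)$ be its density in $\RR$.

To add a \emph{block} with data $(\eps,\cD)$ to $\psi$ means to choose a common multiple $N$ of $\cD$ and to set $\psi(N/d)=\eps/d$ for $d\in\cD$. The block contributes $\eps\sigma(\cD)$ to $\sum\psi(q)$. The points that it approximates form the set
\begin{equation}\label{eq:block}
\{x\in\TT:Nx\in R(\eps,\cD,y)\},
\end{equation}
which has measure $\Delta(\eps,\cD,y)$. We always take $N$ so large that different blocks have disjoint supports, and we set $\psi=0$ off the blocks.

The two theorems follow from three propositions. The first two are proved in Section~\ref{sec:residue}, and the third in Section~\ref{sec:ae}.

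\begin{proposition}\label{prop:bohr}
Let $Y$ be thin, let $z$ be independent of $Y$, and let $\eps=1/(10K)$ with $K\in\NN$. There is a finite set $\cD\subset\NN$ such that
\[
\Delta(\eps,\cD,y)\le6\eps\quad(y\in Y)\qquad\text{and}\qquad\Delta(\eps,\cD,z)\ge\frac1{110}.
\]
\end{proposition}

\begin{proposition}\label{prop:farey}
For every $\eta>0$ there is $C>0$ with the following property. Let $X$ be sufficiently large, $J=\log\log X$ and $\eps=X^{-1/2}$. Then there is a nonempty set $\cD\subset\NN\cap[1,X^{1/2}]$ such that
\[
\Delta(\eps,\cD,y)\le\eta\,\eps\,\sigma(\cD)
\]
whenever $|y-l/n|\le1/X$ for some fraction $l/n$ with $\log n\le J^2/2-CJ^{3/2}$.
\end{proposition}

For $C>0$, let $\cL_C$ be the set of $y$ such that, for infinitely many $J\in\NN$, some fraction $l/n$ satisfies
\[
\log n\le J^2/2-CJ^{3/2}\qquad\text{and}\qquad|y-l/n|\le\exp(-e^{J-2}).
\]

\begin{proposition}\label{prop:ae}
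There is an absolute constant $\kappa$ with the following property. Let $\nu$ be a Borel probability measure on $[0,1]$ that gives mass $O((\log(1/r))^{-\kappa})$ to every interval of length $r<1/2$. If $\psi$ is divergent and $C>0$, then $\nu(\cX(\psi)\setminus\cL_C)=0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:gauge} modulo Propositions~\ref{prop:farey} and~\ref{prop:ae}]
a) Choose $C>\max(\Lambda(h),0)$. For large $J$, the points of $[0,1]$ that satisfy the $J$th condition in the definition of $\cL_C$ are covered by $O(\exp(J^2-2CJ^{3/2}))$ intervals of length $r=\exp(-e^{J-2})$, and $h(r)\le\exp(-(J-2)^2+CJ^{3/2})$. Since $\sum_J\exp(4J-CJ^{3/2})$ converges, $\cH^h(\cL_C)=0$.

Frostman's lemma~\cite[Chapter~II]{Carleson} says that a Borel set of positive $\cH^h$-measure carries a probability measure giving mass $O(h(r))$ to intervals of length $r$. The set $\cX(\psi)\setminus\cL_C$ is Borel and $1$-periodic, and $h(r)\ll(\log(1/r))^{-\kappa}$. By Proposition~\ref{prop:ae}, this set is $\cH^h$-null.

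b) Let $C_k$ be the constant of Proposition~\ref{prop:farey} for $\eta=2^{-k}$. We will choose large numbers $X_k$ inductively. Put $r_k=1/X_k$, $J_k=\log\log X_k$ and $n_k=\exp(J_k^2/2-C_kJ_k^{3/2})$. Because $\Lambda(h)=+\infty$, we can make both $X_k$ and $n_k^2h(r_k)$ as large as we wish.

Start with the interval $[0,1]$, of length $r_0=1$ and mass $m_0=1$. Inside each interval of generation $k-1$, choose $\lceil r_{k-1}n_k^2/4\rceil$ distinct intervals $[l/n,l/n+r_k]$ with $n\le n_k$, and share the mass equally among them. This is possible for large $X_k$, since a fixed interval of length $r$ contains $(3/\pi^2+o(1))rn_k^2$ such fractions. The fractions are $n_k^{-2}$-separated, so the new intervals are disjoint. We choose $X_k$ so that their mass $m_k$ satisfies
\[
m_k\le\frac{4m_{k-1}}{r_{k-1}n_k^2}\le\frac{h(r_k)}k.
\]
Let $Y$ be the resulting Cantor set. For $k\ge2$, an interval of length $r\in[r_k,r_{k-1})$ receives mass at most
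\[
(2rn_k^2+1)m_k\le\frac{8r\,h(r_{k-1})}{(k-1)r_{k-1}}+\frac{h(r_k)}k\le\frac{9h(r)}{k-1}.
\]
Hence $\cH^h(Y)=\infty$.

Let $(\eps_k,\cD_k)$ be the data that Proposition~\ref{prop:farey} gives for $X_k$, and note that $\eps_k\sigma(\cD_k)\le1$. Form $\psi$ from $\lceil1/(\eps_k\sigma(\cD_k))\rceil$ blocks with these data, for each $k$. Every $k$ contributes at least $1$ to $\sum\psi(q)$, so $\psi$ is divergent. For $y\in Y$, the sets~\eqref{eq:block} belonging to $k$ have total measure at most $2^{1-k}$. The Borel--Cantelli lemma gives $Y\subset\cN(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prescribe} modulo Proposition~\ref{prop:bohr}]
The Bohr sets of a thin set are infinite, by Lemma~\ref{lem:bohr} below. Weyl's theorem says that $(n_iz)$ is equidistributed for almost every $z$ when the integers $n_i$ are distinct. So almost every $z$ is independent of every $Y_k$, and we may assume $Z\ne\emptyset$.

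Let $(z_k)$ be a sequence in $Z$ that visits every element infinitely often. Apply Proposition~\ref{prop:bohr} to $Y_k$, $z_k$ and $K=2^k$, and let $\psi$ have one block with the resulting data for each $k$. Let $U_k(y)$ be the set~\eqref{eq:block} for the $k$th block. We take the multiples $N$ so large that $U_k(y)$ has a period smaller than $1/k$. Then $W(\psi,y)=\limsup_kU_k(y)$.

If $y\in Y$, then $\mu(U_k(y))\le2^{-k}$ for large $k$, so $\mu(W(\psi,y))=0$. If $z\in Z$ and $I$ is an arc, then $\mu(U_k(z)\cap I)\ge(\mu(I)-1/k)/110$ for infinitely many $k$. Therefore $\mu(W(\psi,z)\cap I)\ge\mu(I)/110$, and the Lebesgue density theorem gives $\mu(W(\psi,z))=1$. In particular $\psi$ is divergent. The last assertion follows from Theorem~\ref{thm:gauge}a).
\end{proof}

\section{Real residue systems}\label{sec:residue}

\subsection{Moduli in a sifted Bohr set}

\begin{lemma}\label{lem:bohr}
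If $Y$ is thin and $\eps>0$, then $\sigma(\Bohr(Y,\eps)\cap(X,X^2])\ge(\log X)^{1-o(1)}$ as $X\to\infty$.
\end{lemma}

\begin{proof}
Let $H$ be a large integer. Cover $Y$ by $k=o(\log\log H)$ intervals of length $\eps/(2H)$, and pick a point $y_i$ in each. For at least $H\lceil2/\eps\rceil^{-k}$ integers $n\le H$, the vectors $(ny_1,\dots,ny_k)\in\TT^k$ lie in one cube of side $\eps/2$. Subtracting the least of these integers from the others gives $H(\log H)^{-o(1)}$ elements of $\Bohr(Y,\eps)\cap[1,H]$. Partial summation finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bohr}]
By independence, there are $f_1,\dots,f_K\in K!\cdot\Bohr(Y,\eps/K!)$ with $\norm{f_sz-s/K}<\eps$. They lie in $\Bohr(Y,\eps)$, and they miss a residue class modulo every prime.

The number $z$ is irrational. Let $n$ be a large denominator of a convergent of $z$, so that
\begin{equation}\label{eq:convergent}
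\norm{kz}\ge\frac1{2n}\qquad(0<k<n),
\end{equation}
and put $X=\exp(n^{1/4})$. By Lemma~\ref{lem:bohr} there is a set $\cB\subset\Bohr(Y,\eps)\cap(X,X^2]$ with $\sigma(\cB)\ge(\log X)^{1/2}$ such that the points $bz$, $b\in\cB$, lie in one arc of length $\eps$.

By the fundamental lemma of the sieve~\cite[Theorem~2.5]{Sieve}, for each $b$ there are $\gg_KX(\log n)^{-K}$ positive integers $t\le X$ such that $\prod_s(b+t+f_s)$ has no prime factor up to $n$. Averaging over $t$, we find one $t$ and a set $\cB'\subset\cB$ with $3\le\sigma(\cB')\le4$ such that this holds for all $b\in\cB'$. Put
\[
\cD_s=\cB'+t+f_s,\qquad\cD=\cD_1\cup\dots\cup\cD_K.
\]
Since $b\le b+t+f_s\le3b$, we have $1\le\sigma(\cD_s)\le4$.

If $y\in Y$ and $d\in\cD$, then $\norm{dy-ty}\le2\eps$. So $R(\eps,\cD,y)$ lies within $3\eps$ of $ty+\ZZ$, and $\Delta(\eps,\cD,y)\le6\eps$.

Modulo one, the sets $R(\eps,\cD_s,z)$ lie in arcs of length $5\eps$ whose centers are $10\eps$ apart. They are therefore disjoint, and it is enough to show that each has density at least $\eps/11$. Let $d=ga$ and $d'=ga'$ lie in $\cD_s$, with $\gcd(a,a')=1$. Counting intersecting intervals in one period, we see that $R(\eps,\{d\},z)\cap R(\eps,\{d'\},z)$ has density at most
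\[
\frac{2\eps}{gaa'}\,\bone\bigl[\norm{(a'-a)z}<2\eps/g\bigr].
\]
We sum this over $d,d'$. The terms with $d=d'$ give at most $8\eps$, and those with $g=1$ give at most $32\eps$. In the other terms $g>n$. By~\eqref{eq:convergent}, the integers $k$ with $\norm{kz}<2\eps/n$ are $n$-separated. So for fixed $g$ and $a$, the sum of $1/a'$ over the contributing $a'>a$ is $O(n^{-1}\log X)$. These terms give $O(\eps n^{-1}(\log X)^3)$ in total, which is at most $\eps$ for large $n$. The Cauchy--Schwarz inequality now yields
\[
\Delta(\eps,\cD_s,z)\ge\frac{(2\eps\sigma(\cD_s))^2}{41\eps}\ge\frac\eps{11}.\qedhere
\]
\end{proof}

\subsection{Moduli with many prime factors}

\begin{proof}[Proof of Proposition~\ref{prop:farey}]
For integers $i$ with $3\log J\le i\le J-3\log J$, put
\[
\cP_i=\{p:i<\log\log p\le i+1\},\qquad k_i=\lfloor e^{J-i}/J^2\rfloor.
\]
Let $\cD$ consist of the products of exactly $k_i$ distinct primes from each $\cP_i$. All these primes exceed $\exp(J^3)$, and $\sigma(\cP_i)=1+O(J^{-3})$ by Mertens's theorem. In particular $|\cP_i|>k_i$, so $\cD\ne\emptyset$. Each $d\in\cD$ is coprime to $n$ and has $\log d\le e^{J+1}/J\le\frac12\log X$.

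It follows that $R(\eps,\cD,y)\subset R(2\eps,\cD,l/n)$. The latter set consists of intervals of length $4\eps$ centered at points $T/n$, where the integer $T$ satisfies $d\mid T$ and $T\equiv dl\pmod n$ for some $d\in\cD$. Let $T$ be uniformly random modulo $n\prod_i\prod_{p\in\cP_i}p$, and let $\tau$ be the number of $d\in\cD$ dividing $T$. The set of these divisors is independent of $T\bmod n$, so
\begin{equation}\label{eq:tau}
\Delta(\eps,\cD,y)\le4\eps\,\EE\min(\tau,n)=4\eps\sum_{d\in\cD}\frac1d\,\EE_d\min(1,n/\tau),
\end{equation}
where $\EE_d$ is expectation conditional on $d\mid T$.

Condition on $d\mid T$, and let $\xi_i$ count the primes of $\cP_i$ that divide $T$ but not $d$. The $\xi_i$ are independent, with mean $1+O(J^{-3})$ and variance $O(1)$. With probability $1-o(1)$ we have $\sum\xi_i\le2J$, and then
\[
\log\tau=\sum_i\log\binom{k_i+\xi_i}{\xi_i}\ge\sum_i\xi_i\log\frac{k_i}{2J}\ge\sum_i(J-i)\xi_i-O(J\log J).
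\]
The last sum has mean $J^2/2+O(J\log J)$ and variance $O(J^3)$. By Chebyshev's inequality, $\log\tau\ge J^2/2-\frac12CJ^{3/2}$ with probability $1-O(C^{-2})-o(1)$. Each conditional expectation in~\eqref{eq:tau} is therefore $O(C^{-2})+o(1)$. This is at most $\eta/4$ if $C$ and then $X$ are large.
\end{proof}

\section{Pairs of integers with a large common divisor}\label{sec:gcd}

From now on, given a pair $(q,r)$ of natural numbers, we write $q/r=a/b$ in lowest terms. In this section $\cQ,\cQ'\subset\NN$ are finite and nonempty. We fix the conjugate exponents $\varrho=100/51$ and $\varrho'=100/49$.

\subsection{Ratios in a sparse set}

We begin with a version of the concentration principle behind~\cite{KM,GW}.

\begin{lemma}\label{lem:conc}
Let $f,g:\ZZ\to\RR_{\ge0}$ be finitely supported with $\norm f_\varrho=\norm g_\varrho=1$, and put $\delta=1-\sum_kf(k)g(k)$. Then $\delta\ge0$, and for some $k_0$,
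\[
\sum_{k\ne k_0}\bigl(f(k)^2+g(k)^2\bigr)\ll\delta^{2/\varrho}.
\]
Consequently $\sum_kf(k)g(k-t)\ll\delta^{1/\varrho}$ for every $t\ne0$.
\end{lemma}

\begin{proof}
Let $M=f(k_0)g(k_0)$ be the maximum of $fg$. By Cauchy--Schwarz,
\[
1-\delta\le M^{1-\varrho/2}\sum_k(f(k)g(k))^{\varrho/2}\le M^{1/51}\le1.
\]
Thus $f(k_0),g(k_0)\ge M\ge1-51\delta$. Away from $k_0$, the $\ell^\varrho$ norms of $f$ and $g$ are then $O(\delta^{1/\varrho})$, and so are their $\ell^2$ norms. The last claim follows from Cauchy--Schwarz, since $k$ and $k-t$ cannot both equal $k_0$.
\end{proof}

\begin{lemma}\label{lem:sparse}
There is an absolute constant $C_0\ge1$ with the following property. Let $A,B\ge1$, and let $\cR$ be a set of at most $\eta AB$ reduced fractions $a/b$ with $a\sim A$ and $b\sim B$. Then
\[
\#\{(q,r)\in\cQ\times\cQ':q/r\in\cR\}\ll(\log4AB)^{C_0}(|\cQ||\cQ'|)^{0.51}(AB)^{0.49}\eta^{1/3}.
\]
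\end{lemma}

\begin{proof}
We claim that for $0<x\le1/2$ and finitely supported $f,g,\omega:\ZZ\to\RR_{\ge0}$,
\begin{equation}\label{eq:local}
\sum_{k,l}f(k)g(l)\omega(k-l)x^{|k-l|/\varrho'}\le(1+C_0x)\norm f_\varrho\norm g_\varrho\Bigl(\sum_tx^{|t|}\omega(t)^3\Bigr)^{1/3}.
\end{equation}
Normalize the last three factors to be $1$, and put $\theta=\sum_{t\ne0}x^{|t|}\omega(t)^3$. Then $\omega(0)\le1-\theta/3$, and H\"older's inequality gives $\sum_{t\ne0}\omega(t)x^{|t|/\varrho'}\ll\theta^{1/3}x^{1/\varrho'-1/3}$. By Lemma~\ref{lem:conc}, the left side of~\eqref{eq:local} is at most
\[
(1-\theta/3)(1-\delta)+O\bigl(\theta^{1/3}\delta^{1/\varrho}x^{1/\varrho'-1/3}\bigr).
\]
The first term is at most $1-\theta/3-2\delta/3$. The three exponents in the second term are positive and sum to $1$, so by the weighted arithmetic--geometric mean inequality that term is at most $\theta/3+2\delta/3+O(x)$. This proves~\eqref{eq:local}.

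The inequality extends to functions on $\ZZ^m$, with one parameter $x$ for each coordinate and with the product of the constants. To see this, apply~\eqref{eq:local} in the last coordinate with the other coordinates fixed, and apply the inductive hypothesis to the three resulting norms.

Identify a positive rational with its vector of orders at the finitely many relevant primes. Take $x=p^{-s}$ at the prime $p$, where $s=1+1/\log4AB$, and let $f,g,\omega$ be the indicator functions of $\cQ,\cQ',\cR$. The lemma follows, because $(ab)^{-s}\asymp1/(AB)$ on $\cR$ and $\prod_p(1+C_0p^{-s})\le\zeta(s)^{C_0}\ll(\log4AB)^{C_0}$.
\end{proof}

\subsection{The structure of nearly extremal sets}

\begin{lemma}\label{lem:structure}
For every $K>0$ there is $K'>0$ such that the following holds when $j$ is large and $1\le i\le j$. Suppose that $|\cQ|\le2^i$, $|\cQ'|\le2^j$, and that at least $j^{-K}2^{i+j}$ pairs in $\cQ\times\cQ'$ have $ab\le2^{i+j}$. Then there is $N\in\NN$ such that $\hgt(r/N)\le j^{K'}2^j$ for at least $j^{-K'}2^j$ elements $r\in\cQ'$.
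\end{lemma}

\begin{proof}
Given a nonempty set $\cG$ of pairs, with projections $\cS$ and $\cS'$, and given $d\in\NN$, define the \emph{quality} to be
\[
|\cG|\,(|\cS||\cS'|)^{-1/\varrho}\,d^{0.99/\varrho'}.
\]
Start with the pairs in the hypothesis and $d=1$. The quality is at least $j^{-K}2^{(i+j)/\varrho'}$.

We treat in turn each prime $p$ that divides an element of $\cQ\cup\cQ'$. Put $x=p^{-0.99}$. Let $f(k)^\varrho$ and $g(k)^\varrho$ be the proportions of the current sets $\cS$ and $\cS'$ that have order $k$ at $p$. Let $\pi(k,l)$ be the proportion of $\cG$ in the cell where $(\ord_pq,\ord_pr)=(k,l)$. Passing to a nonempty cell, and multiplying $d$ by $p^{|k-l|}$, multiplies the quality by at least
\begin{equation}\label{eq:factor}
\frac{\pi(k,l)}{f(k)g(l)x^{|k-l|/\varrho'}}.
\end{equation}
The denominators have sum $O(1)$, so the largest of these ratios is $\gg1$. Let $p_0$ be a large absolute constant. If $p\le p_0$, or if the largest ratio is at least $1$, we pass to a cell with the largest ratio and call it $(k_p,l_p)$.

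Otherwise each numerator in~\eqref{eq:factor} is at most its denominator. Summing over cells and using Lemma~\ref{lem:conc} gives $1\le1-\delta+O(x^{1/\varrho'}\delta^{1/\varrho})$, so $\delta\ll x$. By the same lemma, the cells with $k\ne k_0$ and $l\ne k_0$ carry a proportion $O(\delta^{2/\varrho})=O(p^{-1.009})$ of $\cG$. We delete them, leave $d$ unchanged, and put $k_p=l_p=k_0$.

The whole process reduces the quality by at most a constant factor. With $N_0=\prod p^{k_p}$ and $N=\prod p^{l_p}$, every surviving pair satisfies
\[
ab=d\,\hgt(q/N_0)\hgt(r/N).
\]
At the cost of a factor $O(j^2)$, restrict to the pairs with $\hgt(q/N_0)\sim H$ and $\hgt(r/N)\sim H'$, for suitable $H,H'$. Since $|\cG|\le|\cS||\cS'|$, we obtain
\[
|\cS||\cS'|d^{0.99}\ge j^{-O_K(1)}2^{i+j},\quad dHH'\le2^{i+j},\quad|\cS|\ll jH,\quad|\cS'|\ll jH'.
\]
These force $d\le j^{O_K(1)}$. As $|\cS|\le2^i$ and $|\cS'|\le2^j$, both of these bounds are attained up to a factor $j^{O_K(1)}$. Then $H\ge j^{-O_K(1)}2^i$, and so $H'\le j^{O_K(1)}2^j$.
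\end{proof}

\subsection{Ratios satisfying a congruence}

For $I\ge1$, define the completely additive function
\[
F_I(x)=\sum_p\ord_p(x)\max(I-\log\log p,\,0).
\]
It is nondecreasing in $I$, and $F_I(x)\le(I+1)\Omega(x)$.

\begin{lemma}\label{lem:congruence}
Let $J$ be a sufficiently large integer, $1\le I\le J$, $n\in\NN$, $1\le A,B\le\exp(e^J)$ and $|\cQ|\le\exp(e^I)$. Suppose that every pair in $\cG\subset\cQ\times\cQ'$ has $q\ne r$, $a\sim A$, $b\sim B$, $a\equiv b\pmod n$, and
\begin{equation}\label{eq:anatomy}
\Omega(x)\le2J,\qquad\Omega(x;e^{J^3})\le J^{1/4},\qquad F_I(x)\le\log n-J^{3/2}
\end{equation}
for both $x=a$ and $x=b$. Then
\[
|\cG|\le\exp(-J^{3/2}/3)\max(A|\cQ|,B|\cQ'|).
\]
\end{lemma}

\begin{proof}
We move $q$ and $r$ toward each other, one prime at a time, until they meet. The moves are arranged so that each integer has few possible meeting points. Put $L=J^3e^I$. The symbol $\lessapprox$ denotes an inequality up to a factor $\exp(O(J^{5/4}))$.

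\emph{The walk.} Let $\cS\subset\NN$ be nonempty with $\log|\cS|\le L$. For $x\in\NN$ and a prime $p$, let $N^-$ count the elements of $\cS$ that have the same order as $x$ at every prime below $p$. Let $N^+$ count those that also have the same order at $p$. Define
\[
\lambda_\cS(x,p)=\begin{cases}\log(N^-/N^+)&\text{if }N^+>0,\\L&\text{if }N^+=0<N^-,\\0&\text{if }N^-=0.\end{cases}
\]
By telescoping,
\begin{equation}\label{eq:budget}
\sum_p\lambda_\cS(x,p)\le2L\qquad(x\in\NN).
\end{equation}
Put $\cS_0=\cQ$ and $\lambda_t=\lambda_{\cS_t}$. Form $\cS_{t+1}$ by adding to $\cS_t$ all integers $xp^{\pm1}$ with $x\in\cS_t$ and $\lambda_t(x,p)\ge1/2$. Then $|\cS_{t+1}|\le9L|\cS_t|$, so $\log|\cS_t|\le L$ for all $t\le4J$.

Given $(q,r)\in\cG$, put $(q_0,r_0)=(q,r)$. Suppose that $q_t\in\cS_t$ and $q_t\ne r_t$. Let $p_t$ be the least prime at which their orders differ, and let $\lambda\ge\lambda'$ be the two numbers $\lambda_t(q_t,p_t)$ and $\lambda_t(r_t,p_t)$. The two integers have the same $N^->0$, and their values of $N^+$ have sum at most $N^-$. Hence
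\begin{equation}\label{eq:dichotomy}
\lambda=L\qquad\text{or}\qquad e^{-\lambda}+e^{-\lambda'}\le1,
\end{equation}
and in both cases $\lambda\ge1/2$. The integer with the value $\lambda$ \emph{moves}; in a tie, $q_t$ moves. It is multiplied or divided by $p_t$ so that the two orders come closer. The other integer stays. This defines $(q_{t+1},r_{t+1})$, and $q_{t+1}\in\cS_{t+1}$.

After $\Omega(ab)\le4J$ steps the two integers meet at some $c$, and $\prod_tp_t=ab$. Write $q/c=u/v$ and $r/c=u'/v'$ in lowest terms. Then
\[
a=uv',\qquad b=u'v.
\]
Also $uv$ is the product of the $p_t$ at which $q_t$ moves, and $u'v'$ is the product of the others.

\emph{Pairs with a weak step.} Call step $t$ \emph{weak} if $\lambda<\min(\log p_t,e^I)/(2J^3)$. At a weak step $p_t>e^{J^3}$, and~\eqref{eq:dichotomy} gives $\lambda'\ge1-e^{-\lambda'}\ge e^{-\lambda}\ge p_t^{-1/2}$. Put
\[
P(q,r)=\prod_t\Bigl(\frac{\lambda_t(q_t,p_t)}L+\frac1{p_t}\Bigr),\qquad P'(q,r)=\prod_t\Bigl(\frac{\lambda_t(r_t,p_t)}L+\frac1{p_t}\Bigr).
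\]
Fix $q$, and record at each step the prime, the side that moves, and the direction. The first $t$ entries determine $q_t$, and the whole record determines $r$. By~\eqref{eq:budget} and Mertens's theorem, each factor of $P$ has sum at most $2J$ over $p_t\le2\exp(e^J)$. So $\sum_rP(q,r)\le\sum_{m\le4J}(8J)^m\lessapprox1$. Likewise $\sum_qP'(q,r)\lessapprox1$ for fixed $r$.

Every step contributes at least $1/(2Lp_t)$ to $PP'$, and a weak step contributes at least $p_t^{1/2}/L$ times this. So a pair with a weak step has $PP'\ge(AB)^{-1}\exp(J^3/2-O(J^2))$. By Cauchy--Schwarz, $\sum_\cG\sqrt{PP'}\lessapprox\sqrt{|\cQ||\cQ'|}$. The number of such pairs is therefore at most $e^{-J^3/5}\sqrt{AB|\cQ||\cQ'|}$, which is negligible.

\emph{Pairs without a weak step.} For these pairs, every move at a prime $p$ has $\lambda/L\ge e^{-F_I(p)}/(2J^6)$. Fix $q$. The point $c$ is determined by listing, for each $t<4J$, whether $q_t$ stays or how it moves. Give weight $1$ to staying and weight $\lambda_t(q_t,p)/L$ to each of the two moves at $p$. By~\eqref{eq:budget}, the choices at each time have total weight at most $5$. Summing over the meeting points that occur for $q$, we get
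\begin{equation}\label{eq:centers}
\sum_ce^{-F_I(uv)}\le(10J^6)^{4J}\lessapprox1.
\end{equation}
The same holds for fixed $r$, with $u'v'$ in place of $uv$.

Split the pairs into $e^{O(J)}$ families by fixing $s=\lfloor F_I(uv)\rfloor$, $s'=\lfloor F_I(u'v')\rfloor$, and powers of two with $u\sim U$, $v\sim V$, $u'\sim U'$, $v'\sim V'$. Write the size of a nonempty family as $\theta\max(A|\cQ|,B|\cQ'|)$. It is enough to prove that
\begin{equation}\label{eq:goal}
\theta^2\lessapprox\exp(-J^{3/2}).
\end{equation}

For fixed $q$ there are $\lessapprox e^s$ choices of $c$, by~\eqref{eq:centers}. Fix $c$ too. We have $uv'\equiv u'v\pmod n$, and $uv$ is coprime to $n$ because $a$ and $b$ are coprime and congruent. So any two possible pairs $(u',v')$ have determinant divisible by $n$. The fractions $u'/v'$ are thus $n/(4V'^2)$-separated in $(0,2U'/V')$, which leaves $O(1+U'V'/n)$ choices of $r$. This and the symmetric count give
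\begin{equation}\label{eq:two}
\theta\lessapprox\frac{e^s}{UV'}\Bigl(1+\frac{U'V'}n\Bigr),\qquad\theta\lessapprox\frac{e^{s'}}{U'V}\Bigl(1+\frac{UV}n\Bigr).
\end{equation}
Since $a\ne b$, we have $UVU'V'\gg ab>n$. Multiplying the two bounds gives
\begin{equation}\label{eq:product}
\theta^2\lessapprox e^{s+s'}\Bigl(\frac1{UV}+\frac1n\Bigr)\Bigl(\frac1{U'V'}+\frac1n\Bigr)\ll\frac{e^{s+s'}}n.
\end{equation}
Note that $s+s'\le F_I(ab)\le\min\bigl(2\log n-2J^{3/2},\,4J(J+1)\bigr)$.

If $UV\ge n$ and $U'V'\ge n$, then~\eqref{eq:goal} follows from the first bound in~\eqref{eq:product}. If $n>e^{5J^2}$, it follows from the second. Suppose next that $UV<n\le e^{5J^2}$. If $U'>e^{5J^2}$, then~\eqref{eq:two} gives $\theta\lessapprox e^{s'}/U'$, which suffices. If not, then $u,v,u'\le e^{J^3}$, so~\eqref{eq:anatomy} gives $\Omega(uvu')\le2J^{1/4}$. Hence
\[
s+s'\le F_I(v')+O(J^{5/4})\le\log n-J^{3/2}+O(J^{5/4}),
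\]
and~\eqref{eq:goal} follows from~\eqref{eq:product}. The case $U'V'<n\le e^{5J^2}$ is symmetric.
\end{proof}

\section{Proof of Proposition~\ref{prop:ae}}\label{sec:ae}

\subsection{Overlaps}\label{sec:overlaps}

Let $\psi$ be divergent. To prove that $W(\psi,y)$ is full, we may replace $\psi$ by any smaller divergent function. We first make $\psi$ tend to zero and round its values down to powers of two. We then discard denominators so that the sets $\cQ_j=\{q:\psi(q)=2^{-j}\}$, $j\ge3$, cover the support and satisfy $|\cQ_j|\le2^j$. This can be done while keeping
\[
\Psi_j:=\sum_{i\le j}2^{-i}|\cQ_i|\to\infty.
\]
Note that $\Psi_j\le j$. We call $j$ the \emph{level} of the elements of $\cQ_j$. The set $E_q=\{x\in\TT:\norm{qx-y}<\psi(q)\}$ is the disjoint union, over $m$ modulo $q$, of the intervals $E_{q,m}$ with center $(m+y)/q$ and radius $\psi(q)/q$.

The next lemma is a variant of the full-measure criterion in~\cite{BHV}.

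\begin{lemma}\label{lem:full}
Let $E_q'\subset E_q$ be measurable sets such that $\widehat{\bone_{E_q'}}(k)=o(\psi(q))$ for each fixed $k\ne0$. Put $S_j=\sum_{i\le j}\sum_{q\in\cQ_i}\bone_{E_q'}$. If $\int S_j\,d\mu\gg\Psi_j$ and $\int S_j^2\,d\mu\ll\Psi_j^2$ along a sequence $j\to\infty$, then $\mu(W(\psi,y))=1$.
\end{lemma}

\begin{proof}
Along this sequence the functions $S_j/\int S_j$ are bounded in $L^2$, and their Fourier coefficients tend to those of the constant $1$. So they tend weakly to $1$. A measurable set that meets only finitely many $E_q$ is therefore null. The complement of $W(\psi,y)$ is a countable union of such sets.
\end{proof}

From now on, a \emph{pair} of level $j$ is an element $(q,r)\in\cQ_i\times\cQ_j$ with $i\le j$ and $q\ne r$. Its \emph{class} is $(i,j,A,B)$, where $A,B$ are the powers of two with $a\sim A$ and $b\sim B$. To a class we attach
\[
I=\lceil\log i\rceil,\quad J=\lceil\log j\rceil,\quad\alpha=\min(A2^{-j},B2^{-i}),\quad\beta=\max(A2^{-j},B2^{-i}).
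\]
If the real intervals $E_{q,m}$ and $E_{r,m'}$ meet, then
\begin{equation}\label{eq:meet}
|(b-a)y-k|<b\psi(q)+a\psi(r)<4\beta,\qquad\text{where }k=am'-bm.
\end{equation}
Each $k\in\ZZ$ arises from $\gcd(q,r)$ elements $(m,m')$ of $\ZZ^2/(q,r)\ZZ$, and each intersection has length at most $2\min(\psi(q)/q,\psi(r)/r)$. Therefore
\begin{equation}\label{eq:overlap}
\mu(E_q\cap E_r)\le\frac{2\psi(q)\psi(r)}\beta\,\#\{k\in\ZZ:|(b-a)y-k|<4\beta\}.
\end{equation}
If $\beta\ge1/16$, this is $O(\psi(q)\psi(r))$. Such pairs and the diagonal contribute $O(\Psi_j^2)$ to $\int S_j^2$, and we ignore them from here on.

The remaining classes have $\beta\le1/32$. Their pairs have $a<2^j$ and $b<2^i$, so there are at most $j^3$ such classes of level $j$. The count in~\eqref{eq:overlap} is now $\bone[\norm{(b-a)y}<4\beta]$. Call
\[
\frac{\psi(q)\psi(r)}\beta=\frac1{\max(A2^i,B2^j)}
\]
the \emph{weight} of the pair. We have $AB=2^{i+j}\alpha\beta$. So by Lemma~\ref{lem:sparse}, the pairs of a class whose ratios lie in a given set of at most $\eta AB$ fractions have total weight
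\begin{equation}\label{eq:weight}
\ll j^{C_0}(\alpha\beta)^{0.49}\beta^{-1}\eta^{1/3}\le j^{C_0}\alpha^{-1/50}(\eta\alpha/\beta)^{1/3}.
\end{equation}

Fix $K=75(C_0+5)$. Call a class, and its pairs, \emph{dense} if $\alpha\ge j^{-K}$, and \emph{sparse} otherwise. For a dense class we will use the Fej\'er kernel $\Phi_M(t)=\sum_{|k|<M}(1-|k|/M)e(kt)$, through the bound
\begin{equation}\label{eq:fejer}
\beta^{-1}\bone[\norm t<4\beta]\le20\,\Phi_M(t),\qquad M=\frac1{8\beta}\le j^K.
\end{equation}

Sparse classes matter only when $y$ is very close to a rational. Let $\cF_J(y)$ be the set of reduced fractions $l/n$ with
\[
n\le\exp(e^J)\qquad\text{and}\qquad|y-l/n|\le\min\bigl(n^{-4},\exp(-e^{J-2})\bigr).
\]
Two distinct members with denominators $n\le n'$ satisfy $n'\ge n^3/2$, so $|\cF_J(y)|\ll J$.

\begin{lemma}\label{lem:rational}
Let $y\in\RR$, and consider a sparse class of sufficiently large level $j$. Either the sum of $\mu(E_q\cap E_r)$ over the class is $O(j^{-5})$, or there is $l/n\in\cF_J(y)$ with the following property. Whenever $(q,r)$ is in the class and $E_{q,m}$ meets $E_{r,m'}$, we have
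\begin{equation}\label{eq:divides}
a\equiv b\pmod n,\qquad a\mid\gcd(nm+l,q),\qquad b\mid\gcd(nm'+l,r).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta AB$ be the number of reduced fractions $a/b\ne1$ with $a\sim A$, $b\sim B$ and $\norm{(b-a)y}<4\beta$. If $\eta\alpha/\beta\le\alpha^{1/10}$, then~\eqref{eq:weight} bounds the sum by $O(j^{C_0}\alpha^{1/75})=O(j^{-5})$. So we may assume that $\beta/\eta<\alpha^{9/10}$, which implies $\eta>\alpha^{1/10}$.

Put $H=\max(A,B)$. The parallelogram $\{(t,k):|t|\le2H,\ |ty-k|\le4\beta\}$ has area $32\beta H$. It contains at least $\eta H$ lattice points with distinct nonzero values of $t$. By Pick's theorem, a convex set whose lattice points are not collinear contains $O(\text{area})$ of them. Since $\beta/\eta$ is small, all lattice points of the parallelogram are multiples of one primitive vector $(n,l)$, with $1\le n\le2H$. Counting these multiples gives $n\le4/\eta\le4\alpha^{-1/10}$. One of them has $|t|\ge\eta H/2$, so
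\[
|y-l/n|\le\frac{8\beta}{\eta H}\le\frac{8\alpha^{9/10}}H.
\]
For large $j$ this is at most $n^{-4}$. As $\alpha\le H2^{-j}$, it is also at most $8\cdot2^{-9j/10}\le\exp(-e^{J-2})$. Thus $l/n\in\cF_J(y)$.

If $E_{q,m}$ meets $E_{r,m'}$, then by~\eqref{eq:meet} the vector $(b-a,am'-bm)$ is a multiple of $(n,l)$. Hence $n\mid b-a$ and $b(nm+l)=a(nm'+l)$, which gives~\eqref{eq:divides}.
\end{proof}

\subsection{Restricting the numerators}

\begin{lemma}\label{lem:prune}
Let $C>0$ and $y\notin\cL_C$. There are sets $E_q'\subset E_q$ that satisfy the Fourier condition of Lemma~\ref{lem:full}, have $\mu(E_q')\gg_C\psi(q)$ for large $q$, and satisfy
\[
\sum_{(q,r)\text{ sparse}}\mu(E_q'\cap E_r')<\infty.
\]
\end{lemma}

\begin{proof}
We put $E_q'=\emptyset$ on finitely many levels, so that all levels below may be taken large in terms of $y$ and $C$. For $q\in\cQ_i$ and $I=\lceil\log i\rceil$, let $E_q'$ be the union of the $E_{q,m}$ for which $m$ satisfies the following two conditions. In both, $G=\gcd(nm+l,q)$.
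\begin{enumerate}
\item[(i)] For every integer $J\ge I$ and every $l/n\in\cF_J(y)$, we have $\Omega(G;\exp(e^J))\le2J$ and $\Omega(G;e^{J^3})\le J^{1/4}$.
\item[(ii)] If a reduced fraction $l/n$ has $n\le e^{I^3}$ and $|y-l/n|\le\exp(-e^{I-2})$, then $F_I(G)\le I^2/2-(C+1)I^{3/2}$.
\end{enumerate}
Since $I$ is large, at most one fraction occurs in (ii).

Let $m$ be uniformly random modulo $q$, and let $l/n$ be reduced. The variables $\ord_pG$ are independent. They are stochastically dominated by independent geometric variables $\xi_p$ for which $\xi_p\ge k$ has probability $p^{-k}$. Hence $\EE(3/2)^{\Omega(G;P)}\ll(\log P)^{1/2}$, and (i) fails with probability
\[
\ll\sum_{J\ge I}J\bigl(e^{J/2}(3/2)^{-2J}+J^{3/2}(3/2)^{-J^{1/4}}\bigr)=o(1).
\]
By Mertens's theorem, the sum $\sum_p\xi_pF_I(p)$ has mean $I^2/2+O(I)$ and variance $I^3/3+O(I^2)$, and the third absolute central moments of its terms have sum $O(I^4)$. Lyapunov's central limit theorem shows that (ii) holds with probability $\gg_C1$. So $\mu(E_q')\gg_C\psi(q)$.

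For the fraction in (ii), let $q^*$ be the largest divisor of $q$ coprime to $n$, and choose $m_0$ with $nm_0\equiv l\pmod{q^*}$. Then $G=\gcd(m+m_0,q^*)$, so (ii) depends only on $\gcd(m+m_0,q)$. Ramanujan sums at a frequency $k\ne0$ have modulus at most $|k|$. The sum of $e(km/q)$ over the $m$ satisfying (ii) is therefore at most $|k|$ times the number of divisors of $q$ in modulus, and this is $o(q)$. Condition (i) removes $o(q)$ residues. The Fourier condition follows.

It remains to show that each sparse class contributes $O(j^{-5})$. We may assume that Lemma~\ref{lem:rational} supplies a fraction $l/n\in\cF_J(y)$. Since $y\notin\cL_C$,
\begin{equation}\label{eq:nlarge}
\log n-J^{3/2}>J^2/2-(C+1)J^{3/2}.
\end{equation}
Let $\cG$ be the set of pairs in the class with $E_q'\cap E_r'\ne\emptyset$. We check~\eqref{eq:anatomy} for these pairs. Its first two conditions follow from~\eqref{eq:divides} and (i), because $a,b\le\exp(e^J)$. In particular, $F_I(a)$ and $F_I(b)$ are at most $2J(I+1)$. This gives the third condition if $n>e^{3J^2}$. By~\eqref{eq:nlarge}, it also does so if $I<J/10$. Otherwise $n\le e^{I^3}$, and $l/n$ is the fraction in (ii) for both $q$ and $r$. Then $F_I(a)$ and $F_I(b)\le F_J(b)$ are at most $J^2/2-(C+1)J^{3/2}$, and~\eqref{eq:nlarge} again gives the third condition.

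By Lemma~\ref{lem:congruence}, the total weight of $\cG$ is at most $\exp(-J^{3/2}/3)\ll j^{-5}$.
\end{proof}

\subsection{Averaging over the parameter}

\begin{proof}[Proof of Proposition~\ref{prop:ae}]
Take $\kappa=6K$, and consider a dense class of large level. With $M$ as in~\eqref{eq:fejer}, call $t\in\ZZ$ \emph{bad} if $\int\Phi_M(ty)\,d\nu(y)>3$. A bad $t$ has $\sum_{k=1}^M|\widehat\nu(kt)|\ge1$, and hence $M\sum_{k=1}^M|\widehat\nu(kt)|^2\ge1$. For fixed $b$, the proportion of $a\sim A$ for which $b-a$ is bad is thus at most
\[
M\sum_{k=1}^M\iint\min\Bigl(1,\frac1{A\norm{k(y-y')}}\Bigr)\,d\nu(y)\,d\nu(y').
\]
We have $A\ge2^jj^{-K}$. For fixed $y'$, the $y\in[0,1]$ with $\norm{k(y-y')}<A^{-1/2}$ lie in $O(M)$ intervals of length $2A^{-1/2}$. So the proportion is $O(M^3j^{-\kappa})=O(j^{-3K})$.

By~\eqref{eq:weight}, the pairs of the class with $b-a$ bad have total weight $O(j^{C_0+K/50-K})=O(j^{-5})$. For its other pairs,~\eqref{eq:overlap} and~\eqref{eq:fejer} give $\int\mu(E_q\cap E_r)\,d\nu(y)\le120\psi(q)\psi(r)$.

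Let $D_j(y)$ be the sum of $\mu(E_q\cap E_r)$ over the dense pairs of level at most $j$. We have shown that $\int D_j\,d\nu\ll\Psi_j^2$. By Fatou's lemma, $\liminf_jD_j(y)/\Psi_j^2<\infty$ for $\nu$-almost every $y$. If such a $y$ is not in $\cL_C$, then the sets of Lemma~\ref{lem:prune} satisfy the hypotheses of Lemma~\ref{lem:full}, and $\mu(W(\psi,y))=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

We keep the notation of Section~\ref{sec:overlaps}, including $J=\lceil\log j\rceil$. The set $Y$ will consist, at scale $2^{-j}$, of about $J$ points with no small linear relation.

\begin{lemma}\label{lem:cantor}
There are a compact set $Y$ with $\cov(Y,r)=O(\log\log(1/r))$ and a probability measure $\nu$ on $Y$ with the following properties.
\begin{enumerate}
\item[a)] $\norm{ty}\gg t^{-2}$ uniformly for $t\in\NN$ and $y\in Y$.
\item[b)] For each large $j$, the measure $\nu$ is the average of $k$ probability measures $\nu_1,\dots,\nu_k$, with $J/4<k\le J/2$, such that
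\[
\norm{t_1y_1+\dots+t_ky_k}\ge2^{-j/2}
\]
whenever $y_s\in\supp\nu_s$ and the integers $t_s$ satisfy $0<\max|t_s|\le e^{J^5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta_m=\exp(-\exp(2^m))$. For each binary word $w$ of length $m\ge0$, choose $\xi_w$ uniformly from $[0,\delta_m]$, independently. Send each infinite binary word to the sum of $\xi_w$ over its finite prefixes $w$. Let $Y$ be the image of this map, and $\nu$ the image of the fair coin-tossing measure. Each point of $Y$ exceeds one of the $2^m$ partial sums of depth $m$ by at most $2\delta_{m+1}$. This gives the covering bound.

For large $t$, take the least $m$ with $\delta_m\le t^{-4}$. By conditioning on all variables except that of the empty word, we see that some partial sum $y'$ of depth $m$ has $\norm{ty'}<2t^{-2}$ with probability $O(t^{-2}\log\log t)$. So almost surely $\norm{ty}\ge t^{-2}$ for all $y\in Y$ and all $t\ge t_0$, for some $t_0$. Since $\norm{t_0ty}\le t_0\norm{ty}$, part a) follows.

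For b), choose $k=2^m\in(J/4,J/2]$, and obtain $\nu_1,\dots,\nu_k$ by conditioning on the first $m$ letters. Then $\delta_m\ge\exp(-2\sqrt j)$ and $\delta_{m+3}\le\exp(-j^2)$. It is enough to prove the inequality with $2\cdot2^{-j/2}$ on the right and with each $y_s$ replaced by its partial sum of depth $m+2$. There are $e^{O(J^6)}$ choices of these sums and of the $t_s$. Fix a choice, and an $s$ with $t_s\ne0$. The variable attached to the $s$th word of length $m$ occurs only in $y_s$, so the inequality fails with probability at most $4\cdot2^{-j/2}/\delta_m$. The total probability of failure is summable in $j$, and b) holds almost surely.
\end{proof}

Fix this $Y$ and $\nu$. Let $\psi$ be divergent and normalized as in Section~\ref{sec:overlaps}. For $r\in\cQ_j$ put
\[
m_y(r)=\sum_{q:\ (q,r)\text{ dense}}\frac{\psi(q)}\beta\,\bone[\norm{(b-a)y}<4\beta].
\]
Each term is at most $j^K\psi(q)$.

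\begin{proposition}\label{prop:mult}
There is a constant $T$ such that, for large $j$, all but $O(2^jj^{-2})$ elements $r\in\cQ_j$ satisfy $\nu\{y:m_y(r)>T\Psi_j\}\le1/2$.
\end{proposition}

\begin{proof}
We may assume $\Psi_j\ge1$. We first arrange most $r$ into boxes on which $b-a$ is a linear form.

\emph{Centers.} Apply Lemma~\ref{lem:structure} with $K+5$ in place of $K$, and put $H=j^{K'}2^j$. As long as the remaining elements of $\cQ_j$ form at least $j^{-K-5}2^{i+j}$ dense pairs with some $\cQ_i$, the lemma supplies an integer $N$, and we remove all $r$ with $\hgt(r/N)\le H$. This stops after at most $j^{K'}$ steps. The elements left over have $\sum_r\sup_ym_y(r)\le2^jj^{-4}$, so at most $2^jj^{-4}$ of them fail the conclusion. Put $K_1=2K'+2$. It now suffices to fix $N$ and show that only $O(Hj^{-K_1})$ of the $r$ with $\hgt(r/N)\le H$ fail. We consider only these $r$.

\emph{Clean pairs.} Put $P=j^{K+K_1+3}$. Call a dense pair \emph{clean} if no prime above $P$ divides both $\hgt(q/N)$ and $\hgt(r/N)$. Every $q$ that occurs has $\hgt(q/N)\le4^jH$, so this height has $O(j)$ prime factors. A prime $p>P$ divides $\hgt(r/N)$ for $O(jH/P)$ values of $r$. Hence the sum of $j^K\psi(q)$ over the pairs that are not clean is $O(\Psi_jj^{K+2}H/P)=O(Hj^{-K_1})$. After discarding $O(Hj^{-K_1})$ values of $r$, these pairs contribute at most $1$ to $m_y(r)$, for every $y$.

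\emph{Boxes.} Write $r/N=\xi u/v$, where $\hgt(\xi)$ has no prime factor above $P$, and $u,v$ are coprime and have no prime factor up to $P$. A \emph{box} is specified by $\xi$ and by the powers of two with $u\sim U$, $v\sim V$. It contains at most $UV$ values of $r$, and we need only the boxes with $UV\hgt(\xi)\le H$. With $\gamma=1/\log P$, an Euler product gives $\sum_\xi\hgt(\xi)^{\gamma-1}\ll(\log P)^{O(1)}\ll j$. Each $\xi$ has $O(j^2)$ boxes, so
\begin{equation}\label{eq:boxes}
\sum_{\text{boxes}}UV\Bigl(\frac H{UV}\Bigr)^\gamma\ll j^3H.
\end{equation}
Since $\gamma\asymp1/J$, the boxes with $UV<He^{-J^3}$ contain $O(Hj^{-K_1})$ values of $r$ in total. We discard them.

Fix one of the other boxes. For each $q$ that forms a clean pair with some $r$ in the box, write $q/(N\xi)=u_q/v_q$ in lowest terms. A clean pair has $a=u_qv$ and $b=v_qu$. So if $q\in\cQ_i$, then
\begin{equation}\label{eq:uq}
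u_q\le2^j/V\le e^{J^3}U,\qquad v_q\le2^i/U\le e^{J^3}V.
\end{equation}
For each $q$, these pairs fall into at most four classes. Let $\Phi^{(q)}$ be the average of the corresponding kernels in~\eqref{eq:fejer}. It is nonnegative, has degree at most $j^K$ and constant coefficient $1$, and all its coefficients lie in $[0,1]$. For the remaining $r$ in the box,
\[
m_y(r)\le1+80\,G_y(u,v),\qquad G_y(u,v)=\sum_q\psi(q)\Phi^{(q)}\bigl((u_qv-v_qu)y\bigr).
\]
Now let $u\sim U$ and $v\sim V$ be independent uniformly random integers, with no arithmetic restrictions. By~\eqref{eq:boxes}, it suffices to find a constant $T_0$ such that the event
\begin{equation}\label{eq:event}
\nu\{y:G_y(u,v)>T_0\Psi_j\}>1/2
\end{equation}
has probability $O(j^{-K_1-3})$. We can then take $T=80T_0+1$.

\emph{Boxes with a short side.} Suppose that $U\le e^{J^4}$, so that $V\ge2^je^{-2J^4}$. The case $V\le e^{J^4}$ is symmetric. Fix $u$ and $y$. By~\eqref{eq:uq}, we can write $1+G_y(u,v)/\Psi_j=\sum_tc_te(tvy)$, where $|t|\le e^{J^5}$, the $c_t$ do not depend on $v$, $0\le c_0\le2$, and $\sum|c_t|\le3j^K$. For $y_s\in\supp\nu_s$, expand the product below and sum over $v$. Lemma~\ref{lem:cantor}b) gives
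\[
\EE\prod_{s=1}^k\Bigl(1+\frac{G_{y_s}(u,v)}{\Psi_j}\Bigr)\le2^k+(3j^K)^k\frac{2^{j/2}}V\le2^{k+1}.
\]
Put $\pi_s=\nu_s\{y:G_y(u,v)>T_0\Psi_j\}$. Integrating against $\nu_1\times\dots\times\nu_k$ gives $\EE\prod_s(1+T_0\pi_s)\le2^{k+1}$. We have $1+T_0\pi_s\ge T_0^{\pi_s}$, and~\eqref{eq:event} says that $\sum\pi_s>k/2$. So~\eqref{eq:event} has probability at most $2(4/T_0)^{k/2}$. As $k>J/4$, this is $O(j^{-K_1-3})$ when $T_0$ is a large constant.

\emph{Boxes with two long sides.} Suppose that $U,V>e^{J^4}$. Fix $u$ and $y\in Y$, and write $G_y(u,v)=\sum_{|t|\le D}c_te(tvy)$, where $D=j^Ke^{J^3}U$ and $0\le c_0\le\Psi_j$. By~\eqref{eq:uq}, at most $2^i/U$ of our elements $q\in\cQ_i$ have a given value of $u_q$. Hence $|c_t|\le j^{K+1}/U$ for $t\ne0$. By Lemma~\ref{lem:cantor}a), the integers $t$ with $\norm{ty}<V^{-1/2}$ are $\gg V^{1/4}$ apart. Expanding the square gives
\begin{align*}
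\EE_v|G_y(u,v)-c_0|^2&\le\frac{e^{O(J^3)}}U\sum_{|t|\le2D}\min\Bigl(1,\frac1{V\norm{ty}}\Bigr)\\
&\le\frac{e^{O(J^3)}}U\bigl(1+DV^{-1/4}\bigr)\ll e^{-J^4/5}.
\end{align*}
Average over $u$ and integrate against $\nu$. By Markov's inequality,~\eqref{eq:event} has probability $O(e^{-J^4/5})$ if $T_0\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $y\in Y$ and $r\in\cQ_j$, put $E_r'=E_r$ if $m_y(r)\le T\Psi_j$, and $E_r'=\emptyset$ otherwise. The Fourier condition of Lemma~\ref{lem:full} holds because these sets have period $1/r$.

By Lemma~\ref{lem:cantor}a), the set $\cF_J(y)$ is empty for large $J$. So Lemma~\ref{lem:rational} shows that the sparse pairs contribute $O(1)$ to $\int S_j^2\,d\mu$. By~\eqref{eq:overlap} and the definition of $E_r'$, the dense pairs contribute $O(T\Psi_j^2)$. Thus $\int S_j^2\,d\mu\ll\Psi_j^2$ for every $y\in Y$ and all large $j$.

We always have $\int S_j\,d\mu\le2\Psi_j$, while Proposition~\ref{prop:mult} gives
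\[
\iint S_j\,d\mu\,d\nu(y)\ge\Psi_j-O(1).
\]
By the reverse Fatou lemma, some $y\in Y$ has $\limsup_j\Psi_j^{-1}\int S_j\,d\mu>0$. For this $y$, Lemma~\ref{lem:full} gives $\mu(W(\psi,y))=1$.
\end{proof}

\end{document}
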